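\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\title{Sharp Uniform-in-Time Fluctuation Bounds\\ for Shallow Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shallow network of width $m$ starts at squared distance $O(1/m)$ from its mean-field limit. Previous results preserve this Monte-Carlo rate throughout gradient flow if the mean-field loss decays faster than $t^{-4}$ (asymptotically in $m$) or $t^{-6}$ (at finite $m$). We prove a finite-width, dimension-free bound that assumes nothing about the decay of the loss. It gives the rate $1/m$ uniformly in time whenever the loss is $o(t^{-2})$, and also when the loss is $O(t^{-2})$ and the negative curvature seen by the neurons is eventually at most $k/t$ with $k<1/2$. In this range the central limit theorem holds uniformly in time, the limits in width and time commute, and the trained network has loss $o(1/m)$. Beyond this range we determine the worst-case rate: it is $(\log m)/m$ for $k=1/2$, $m^{-2/(2k+1)}$ for $k>1/2$, and $(\log m)^{-2a/(1-a)}$ when the loss decays like $t^{-2a}$ with $a<1$. Thus $t^{-2}$ is the exact threshold among power laws for guarantees that are polynomial in the width.
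\end{abstract}

\section{Introduction}

In the mean-field scaling, the training of a wide shallow network is described by a gradient flow of probability measures \cite{MMN,CB,RV}. A guarantee for this flow is useful for a network of finite width $m$ only if the network $f^{(m)}_t$ stays close to the mean-field function $f_t$ for as long as training lasts. Gr\"onwall's inequality bounds their squared distance by $e^{Ct}/m$ \cite{MMM}, which says nothing after a time of order $\log m$.

Chen, Rotskoff, Bruna and Vanden-Eijnden \cite{CRBV} showed that decay of the mean-field loss $\cL(\mu_t)$ can remove this growth. They study the Gaussian limit $g_t$ of $\sqrt m\,(f^{(m)}_t-f_t)$ for a finite dataset. Their Theorem 3.5 assumes $\int_0^\infty t\,\cL(\mu_t)^{1/2}dt<\infty$. It concludes that the long-time average of $\E\|g_t\|^2$ is at most the variance of Monte-Carlo sampling from the limiting measure, and is zero when the output weights are trained. They leave open weaker conditions, the opposite order of the limits in $m$ and $t$, and nonasymptotic bounds.

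The strongest finite-width result of this kind that we know is due to Glasgow and Bruna \cite{GB}. Up to logarithms and powers of the dimension, they bound $\|f_t^{(m)}-f_t\|^2$ uniformly in time by $m^{-1/3}$ if $\int_0^\infty\cL(\mu_t)^{1/2}dt<\infty$, and by $m^{-1}$ if $\int_0^\infty t^2\cL(\mu_t)^{1/2}dt<\infty$. They ask whether decay slower than $t^{-2}$ suffices or whether there is a counterexample.

We determine the worst-case size of $\E\sup_{t\ge0}\|f^{(m)}_t-f_t\|^2$ for every power law. At the critical power $t^{-2}$ it depends on a number $k$ such that the negative curvature of the mean-field potential is at most $k/t$, in the averaged sense of \eqref{eq:k} below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Mean-field loss & Bound in \cite{GB} & Sharp order\\
\hline
$O(t^{-2a})$, $a>1$ & $m^{-\min(1,a/3)}$ & $m^{-1}$\\
$O(t^{-2})$, $k<1/2$ & none & $m^{-1}$\\
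$O(t^{-2})$, $k=1/2$ & none & $m^{-1}\log m$\\
$O(t^{-2})$, $k>1/2$ & none & $m^{-2/(2k+1)}$\\
$O(t^{-2a})$, $0<a<1$ & none & $(\log m)^{-2a/(1-a)}$\\
\hline
\end{tabular}
\end{center}
All the upper bounds come from one inequality, Theorem~\ref{thm:main}. For shallow networks in the first two rows, Theorem~\ref{thm:clt} shows that the rescaled fluctuations vanish as $m,t\to\infty$ in any manner, with no time average. Theorem~\ref{thm:lower} gives the matching lower bounds. In the last two rows the finite network is permanently trapped at a loss of the stated order. Finally, Theorem~\ref{thm:blow} shows that the Monte-Carlo bound of \cite{CRBV} is false if its rate hypothesis is simply dropped.

\paragraph{Related Works:}
Finite-time central limit theorems (CLTs) for mean-field particle systems go back to \cite{BH}. Versions for neural networks appear in \cite{SS,CRBV,PN,DL}, and the decay of fluctuations below the Monte-Carlo scale was predicted in \cite{RV}. With added noise, uniform-in-time bounds follow from log-Sobolev inequalities \cite{SNW}. Without noise, \cite{GWB} reaches polynomial time horizons under structural assumptions on the local Hessians. Polynomial decay of the mean-field loss is established, locally and for certain nonsmooth kernels, in \cite{CCCF}.

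Several of our ingredients come from earlier work. We use the classical coupling with independent mean-field particles \cite{Sz,MMM}. The energy identity for the linearized flow, the shift by a limiting corrector, and the role of the output weights are from \cite{CRBV}. The strategy of comparing the two flows up to a width-dependent time, and then relying on the smallness of the loss, follows \cite{GB}. What we add to it is a pair of inequalities for the nonlinear system, \eqref{eq:dy} and \eqref{eq:dh}. They control the distance between the functions at order $m^{-1/2}$, even though the parameters may drift apart like $\sqrt{t/m}$. Unlike \cite{GB}, we do not treat errors from the step size or from sampling the data.

\section{Background}

\subsection{Shallow Neural Networks and Their Gradient Flows}

Let $H=L^2(\nu)$, where $\nu$ is an empirical or a population data measure. We only use that $H$ is a separable real Hilbert space, with norm $\|\cdot\|$. A model consists of a target $f_*\in H$ and a map $\varphi:\R^d\to H$ whose derivative $D\varphi$ is locally Lipschitz. Following \cite{CRBV}, we call the model a \emph{shallow network} if $\theta=(c,z)$ and $\varphi(\theta)=c\,\hat\varphi(z)$. The network of width $m$ and its gradient flow are
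\begin{equation}\label{eq:particle}
f^{(m)}_t=\frac1m\sum_{i=1}^m\varphi(\theta_i(t)),\qquad
\dot\theta_i=-D\varphi(\theta_i)^*(f^{(m)}_t-f_*).
\end{equation}
This flow exists for all time, and $\|f_t^{(m)}-f_*\|$ is nonincreasing. The mean-field flow is
\begin{equation}\label{eq:mf}
\dot\Theta_t=-\nabla V_t(\Theta_t),\quad \Theta_0=\mathrm{id},\quad
\mu_t=(\Theta_t)_\#\mu_0,\quad f_t=\int\varphi\,d\mu_t,\quad V_t=\ip{\varphi(\cdot)}{r_t},
\end{equation}
where $r_t=f_t-f_*$. We write $\rho_t=\|r_t\|$, so the loss is $\cL(\mu_t)=\rho_t^2/2$. It too is nonincreasing.

\begin{assumption}\label{ass:init}
The $\theta_i(0)$ are independent with a compactly supported law $\mu_0$, and \eqref{eq:mf} has a solution for all $t\ge0$.
\end{assumption}

\subsection{Regularity and Curvature}

\begin{assumption}\label{ass:reg}
There are $\alpha,\beta>0$ and $\delta\in(0,\infty]$ such that, on each ball of radius $\delta$ centered in $\bigcup_t\supp\mu_t$, the map $D\varphi$ is bounded by $\alpha$ and is $\beta$-Lipschitz, both in operator norm.
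\end{assumption}

This is automatic if $\bigcup_t\supp\mu_t$ is bounded, as it is in \cite{CRBV}. It also holds, with $\delta=\infty$ and dimension-free constants, for units $\sigma(\theta\cdot x)$ with $\sigma',\sigma''$ bounded and subgaussian data.

Fix a constant $\beta'\ge0$ and a measurable function $\kappa_t\in[0,\beta\rho_t]$ such that
\begin{equation}\label{eq:kappa}
\ip{\nabla V_t(\theta)-\nabla V_t(\bar\theta)}{\theta-\bar\theta}
\ge-\big(\kappa_t+\beta'\rho_t|\theta-\bar\theta|\big)|\theta-\bar\theta|^2
\end{equation}
whenever $\bar\theta\in\supp\mu_t$ and $|\theta-\bar\theta|<\delta$. This is not an additional hypothesis, since $\kappa_t=\beta\rho_t$ and $\beta'=0$ always work. If $D^2\varphi$ is $\beta'$-Lipschitz on these balls, one can take the smaller function
\begin{equation}\label{eq:kappa0}
\kappa_t=\sup_{\theta\in\supp\mu_t}\max\{0,-\lambda_{\min}(\nabla^2V_t(\theta))\}.
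\end{equation}
Our bounds depend on the mean-field flow through two quantities, defined for $T\in(0,\infty]$:
\begin{equation}\label{eq:AG}
A_T=\sup_{0<t<T}t\rho_t,\qquad
G_T=\sup_{0<t<T}\frac1t\int_0^tW_{t,s}\,ds,\qquad\text{where }\
W_{t,s}=\exp\Big(2\int_s^t\kappa_u\,du\Big).
\end{equation}

\section{Fluctuations Around the Mean-Field Flow}

\subsection{A Finite-Width Bound for All Times}

Let $\sigma_0^2=\int\|\varphi\|^2d\mu_0-\|f_0\|^2$, so that $\E\|f_0^{(m)}-f_0\|^2=\sigma_0^2/m$.

\begin{theorem}[Finite-width fluctuations]\label{thm:main}
Let Assumptions~\ref{ass:init} and \ref{ass:reg} hold. For every $m\ge1$ and $T<\infty$, with $\gamma=2\beta+4\alpha/\delta+16\alpha\beta'A_T$,
\begin{equation}\label{eq:main}
\Big(\E\sup_{t\le T}\|f_t^{(m)}-f_t\|^2\Big)^{1/2}
\le4(1+2\gamma A_T)\big(\sigma_0+\alpha\sqrt{6\rho_0A_T}\big)\sqrt{\frac{G_T}{m}}.
\end{equation}
The supremum can be extended to all $t\ge0$ by adding $2\rho_T$ to the right side. If $A_\infty,G_\infty<\infty$, then \eqref{eq:main} also holds with $T=\infty$.
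\end{theorem}

The proof is in Appendix~\ref{app:main}. If $S=\int_0^\infty\rho_t\,dt$ is finite, then $A_\infty\le S$ by monotonicity, and $G_\infty\le e^{2\beta S}$. So the weaker of the two hypotheses of \cite{GB} already gives the rate $1/m$, without logarithms or explicit dependence on the dimension. To go further, consider the condition
\begin{equation}\label{eq:k}
\int_s^t\kappa_u\,du\le k\log\frac{1+t}{1+s}+C\qquad(0\le s\le t).
\end{equation}
It holds for every $k>\limsup_{t\to\infty}t\kappa_t$. In particular it holds for some $k$ if $\cL(\mu_t)=O(t^{-2})$, and for every $k>0$ if $\cL(\mu_t)=o(t^{-2})$.

\begin{corollary}[Rates]\label{cor:rates}
Let Assumptions~\ref{ass:init} and \ref{ass:reg} hold, and let $m\ge2$. If $\cL(\mu_t)=O(t^{-2})$ and \eqref{eq:k} holds, then
\[
\E\sup_{t\ge0}\|f_t^{(m)}-f_t\|^2\lesssim
\begin{cases}m^{-1},&k<1/2,\\ m^{-1}\log m,&k=1/2,\\ m^{-2/(2k+1)},&k>1/2.\end{cases}
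\]
If $\cL(\mu_t)=O(t^{-2a})$ with $0<a<1$, the left side is $O((\log m)^{-2a/(1-a)})$.
\end{corollary}

\begin{proof}
In the first three cases $A_\infty<\infty$, and $G_T$ is $O(1)$, $O(\log T)$ and $O(T^{2k-1})$ respectively. Take $T=\infty$, $T=\sqrt m$ and $T=m^{1/(2k+1)}$. In the last case $A_T=O(T)$ and $G_T\le\exp(CT^{1-a})$. Take $T^{1-a}=(\log m)/(2C)$, so that the term $2\rho_T$ determines the bound.
\end{proof}

\subsection{Long-Time Behavior of the Fluctuations}

In this subsection $\varphi$ is $C^2$ and $\bigcup_t\supp\mu_t$ is bounded. Let $\bar g_t$ be the centered Gaussian process with the covariance of $t\mapsto\varphi(\Theta_t(\theta))$, $\theta\sim\mu_0$. On bounded time intervals, $g^{(m)}_t=\sqrt m\,(f_t^{(m)}-f_t)$ converges in law to the solution of the Volterra equation of \cite{CRBV},
\begin{equation}\label{eq:volterra}
g_t+\int_0^t\Gamma_{t,s}g_s\,ds=\bar g_t,\qquad
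\Gamma_{t,s}=\int D\varphi(\Theta_t)\,\Pi_{t,s}\,D\varphi(\Theta_s)^*\,d\mu_0.
\end{equation}
Here $\partial_t\Pi_{t,s}=-\nabla^2V_t(\Theta_t)\Pi_{t,s}$ and $\Pi_{s,s}=I$. Lemma~\ref{lem:finite} proves this convergence in our setting.

If $A_\infty<\infty$, then $\Theta_t$ converges $\mu_0$-almost everywhere (Lemma~\ref{lem:sampling}), so $\mu_t$ has a limit $\mu_\infty$. Let $P$ be the orthogonal projection onto the null space of the limiting tangent kernel
\[
K=\int D\varphi\,D\varphi^*\,d\mu_\infty .
\]

\begin{theorem}[Long-time fluctuations]\label{thm:clt}
Let Assumption~\ref{ass:init} hold, let $\varphi$ be $C^2$, and let $\bigcup_t\supp\mu_t$ be bounded.
\begin{enumerate}
\item If $\cL(\mu_t)=o(t^{-2})$, then $\E\|g_t-P\bar g_t\|^2\to0$. Hence
\begin{equation}\label{eq:MC}
\lim_{t\to\infty}\E\|g_t\|^2=\int\|P(\varphi-f_*)\|^2d\mu_\infty
\le\int\|\varphi\|^2d\mu_\infty-\|f_*\|^2.
\end{equation}
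\item Suppose the model is a shallow network and $A_\infty,G_\infty<\infty$. This includes the case $\cL(\mu_t)=o(t^{-2})$, and the case $\cL(\mu_t)=O(t^{-2})$ with $k<1/2$. Then
\begin{equation}\label{eq:joint}
\lim_{\min(m,T)\to\infty}\ m\,\E\sup_{t\ge T}\|f_t^{(m)}-f_t\|^2=0.
\end{equation}
In particular $\E\lim_{t\to\infty}\|f^{(m)}_t-f_*\|^2=o(1/m)$. Moreover, the processes can be realized on one probability space so that $\E\sup_{t\ge0}\|g_t^{(m)}-g_t\|^2\to0$.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:clt}. The hypothesis of \cite[Theorem 3.5]{CRBV} forces $\cL(\mu_t)=o(t^{-4})$, so both of its long-time conclusions are special cases.

The endpoint $t^{-2}$ occurs in very simple models. Take one data point, $\varphi=cz^2$, $f_*=0$, and $\supp\mu_0\subset\{c>|z|>0\}$. Since $c^2-z^2/2$ is conserved, $c$ stays bounded away from zero, and $\dot\rho\asymp-\rho^2$. Thus $\rho_t\asymp1/t$ is not integrable, and neither \cite{CRBV} nor \cite{GB} has its rate hypothesis satisfied. However, $z\to0$ uniformly, so \eqref{eq:kappa0} gives $\kappa_t\le2\rho_t\sup|z|=o(1/t)$, and part 2 applies.

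\begin{remark}[Regularization]
The weights $W_{t,s}$ are also useful for the regularized loss of \cite{CRBV}. Include the regularizer in $V_t$, define $\kappa_t$ by \eqref{eq:kappa0}, and suppose $\mu_t\to\mu_\infty$ with bounded supports. By \cite[Proposition 3.1 and Corollary 3.2]{CRBV}, $g_t=\bar g_t+\int D\varphi(\Theta_t)\mathbf T_t\,d\mu_0$, where $\dot{\mathbf T}_t=-\nabla^2V_t(\Theta_t)\mathbf T_t-D\varphi(\Theta_t)^*g_t$ and $\mathbf T_0=0$. So $y=\int|\mathbf T|^2d\mu_0$ satisfies $\dot y\le2\kappa y-\|g\|^2+\|\bar g\|^2$, and
\[
\int_0^t\|g_s\|^2ds\le\int_0^tW_{t,s}\|\bar g_s\|^2ds.
\]
If $t\kappa_t\to0$, then $W_{t,0}=o(t)$ and $t^{-1}\int_0^tW_{t,s}ds\to1$. Hence $\limsup_t t^{-1}\int_0^t\E\|g_s\|^2ds$ is at most the Monte-Carlo variance of $\mu_\infty$. Theorem 3.7 of \cite{CRBV} obtains this from positive definite limiting Hessians and uniform convergence of $\Theta_t$ faster than $t^{-3/2}$. The rate is unnecessary, because uniform convergence then already gives $\kappa_t=0$ for large $t$.
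\end{remark}

\subsection{Optimality of the Bounds}

The rate $1/m$ in Corollary~\ref{cor:rates} is attained at $t=0$ whenever $\sigma_0>0$. The other rates are attained as well.

\begin{theorem}[Lower bounds]\label{thm:lower}
In each case below there is a model and an initial law, independent of $m$ and satisfying Assumptions~\ref{ass:init} and \ref{ass:reg}, for which the displayed inequality holds with probability at least $1/2$ for all large $m$.
\begin{enumerate}
\item For each $a\in(0,1)$, a shallow network on four data points with $\cL(\mu_t)\asymp t^{-2a}$ and
\[\inf_t\|f_t^{(m)}-f_*\|^2\gtrsim(\log m)^{-2a/(1-a)}.\]
\item For each $k>1/2$, a shallow network on four data points with $\cL(\mu_t)\asymp t^{-2}$, satisfying \eqref{eq:k}, and with
\[\inf_t\|f_t^{(m)}-f_*\|^2\gtrsim m^{-2/(2k+1)}.\]
\item A model on two data points with $\cL(\mu_t)\asymp t^{-2}$, satisfying \eqref{eq:k} for $k=1/2$, and with
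\[\sup_t\|f_t^{(m)}-f_t\|^2\gtrsim m^{-1}\log m.\]
\item For each $a\in(0,1)$, a model with $\dim H=\infty$, $\varphi\in C_c^\infty(\R^3;H)$, $\cL(\mu_t)=O(t^{-2a})$ and
\[\inf_t\|f_t^{(m)}-f_*\|^2\ge(\log m)^{-2a/(1-a)-o(1)}.\]
\end{enumerate}
\end{theorem}

Since $f_t\to f_*$, each of these is also a lower bound on $\sup_t\|f_t^{(m)}-f_t\|^2$. Cases 1--3 match Corollary~\ref{cor:rates} up to constants, but their Hessians need not be Lipschitz. Case 4 shows that further smoothness does not move the threshold $t^{-2}$. For general smooth units, it is the counterexample asked for in \cite{GB}.

The constant $1/2$ is also the threshold when $m\to\infty$ is taken first.

\begin{theorem}[Failure of the Monte-Carlo bound]\label{thm:blow}
Let $k>1/2$ and $0<s<2k-1$. There is a $C^\infty$ shallow network on four data points whose mean-field flow converges uniformly on $\supp\mu_0$, with $\cL(\mu_t)\asymp t^{-2}$ and with $t\kappa_t\to k$ in \eqref{eq:kappa0}, such that $\E\|g_t\|^2\gtrsim t^s$ as $t\to\infty$.
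\end{theorem}

Both theorems are proved in Appendix~\ref{app:lower}. In every example the mean-field flow descends along a ridge, where it is held by a symmetry. Sampling breaks the symmetry, and the negative curvature amplifies the error until the finite network leaves the ridge.

\section{Conclusions}

A mean-field loss of order $o(t^{-2})$ keeps a finite network within Monte-Carlo distance of its limit for all time. At order $t^{-2}$ the error is polynomial in the width, with an exponent set by the curvature. For slower power laws it can be logarithmic. Our lower bounds use specially designed units, so better rates remain possible for particular units of the form $\sigma(\theta\cdot x)$. Our upper bounds need a Lipschitz derivative and do not cover ReLU.

\begin{thebibliography}{99}\small
\bibitem{BH} W.~Braun and K.~Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.}, 56, 1977.
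\bibitem{CRBV} Z.~Chen, G.~M. Rotskoff, J.~Bruna and E.~Vanden-Eijnden. A dynamical central limit theorem for shallow neural networks. \emph{NeurIPS}, 2020. Numbering follows the revised version of arXiv:2008.09623.
\bibitem{CB} L.~Chizat and F.~Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.
\bibitem{CCCF} L.~Chizat, M.~Colombo, R.~Colombo and X.~Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977, 2026.
\bibitem{DL} A.~Descours and G.~Lacour. Fluctuations of nonlinear observables in mean field neural network training. arXiv:2610.09768, 2026.
\bibitem{GB} M.~Glasgow and J.~Bruna. Uniform-in-time weak propagation-of-chaos in shallow neural networks. arXiv:2605.22010, 2026.
\bibitem{GWB} M.~Glasgow, D.~Wu and J.~Bruna. Propagation of chaos in one-hidden-layer neural networks beyond logarithmic time. arXiv:2504.13110, 2025.
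\bibitem{MMM} S.~Mei, T.~Misiakiewicz and A.~Montanari. Mean-field theory of two-layers neural networks: dimension-free bounds and kernel limit. \emph{COLT}, 2019.
\bibitem{MMN} S.~Mei, A.~Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{PNAS}, 115, 2018.
\bibitem{PN} H.~T. Pham and P.-M. Nguyen. Limiting fluctuation and trajectorial stability of multilayer neural networks with mean field training. \emph{NeurIPS}, 2021.
\bibitem{RV} G.~M. Rotskoff and E.~Vanden-Eijnden. Parameters as interacting particles: long time convergence and asymptotic error scaling of neural networks. \emph{NeurIPS}, 2018.
\bibitem{SS} J.~Sirignano and K.~Spiliopoulos. Mean field analysis of neural networks: a central limit theorem. \emph{Stochastic Process. Appl.}, 130, 2020.
\bibitem{SNW} T.~Suzuki, A.~Nitanda and D.~Wu. Uniform-in-time propagation of chaos for the mean-field gradient Langevin dynamics. \emph{ICLR}, 2023.
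\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\end{thebibliography}

\appendix

\section{Notations}

We write $\avg$ for $\frac1m\sum_{i=1}^m$ and often omit the time argument. The coupled mean-field particles are $\bar\theta_i(t)=\Theta_t(\theta_i(0))$. Set
\begin{gather*}
\Delta_i=\theta_i-\bar\theta_i,\qquad J_i=D\varphi(\theta_i),\qquad\bar J_i=D\varphi(\bar\theta_i),\\
y_t=\avg|\Delta_i|^2,\qquad y_t^*=\sup_{s\le t}y_s,\qquad M_t=\max_i|\Delta_i|.
\end{gather*}
The error to be bounded and the sampling error are, respectively,
\[
h_t=f_t^{(m)}-f_t,\qquad e_t=\avg\varphi(\bar\theta_i)-f_t.
\]
The mean-field speed and its empirical version are given by $v_t^2=\int|\dot\Theta_t|^2d\mu_0$ and $\bar v_t^2=\avg|\dot{\bar\theta}_i|^2$. From \eqref{eq:particle} and \eqref{eq:mf},
\begin{equation}\label{eq:basic}
\dot\Delta_i=-J_i^*h-(J_i-\bar J_i)^*r,\qquad
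v^2=-\tfrac12\tfrac{d}{dt}\rho^2,\qquad
\bar v^2=v^2-\ip{r}{\dot e}.
\end{equation}
For a fixed horizon $T$ we abbreviate $A=A_T$ and $G=G_T\ge1$, and we put
\[
\epsilon=\|e_0\|+\int_0^T\|\dot e_t\|\,dt\ \ge\ \sup_{t\le T}\|e_t\|.
\]

\section{Proof of Theorem~\ref{thm:main} (Finite-Width Fluctuations)}\label{app:main}

The first lemma bounds $\epsilon$. The rest of the proof is deterministic.

\begin{lemma}\label{lem:sampling}
We have $(m\,\E\|\dot e_t\|^2)^{1/2}\le\alpha v_t$ and $(m\,\E\epsilon^2)^{1/2}\le\sigma_0+\alpha\sqrt{6\rho_0A}$. Also $\int_t^\infty v_s\,ds\le2\tilde A_t/\sqrt t$, where $\tilde A_t=\sup_{s\ge t}s\rho_s$.
\end{lemma}

\begin{proof}
The vector $\dot e_t$ is the centered average of the independent vectors $\bar J_i\dot{\bar\theta}_i$, which gives the first bound. Where $\rho>0$ we have $v=\rho^{3/4}(-\dot\rho/\sqrt\rho)^{1/2}$, and $v=0$ elsewhere. By Cauchy--Schwarz,
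\[
\Big(\int_t^{t'}v\Big)^2\le2\sqrt{\rho_t}\int_t^{t'}\rho^{3/2}.
\]
Inserting $\rho_s\le\tilde A_t/s$ gives the last claim. Inserting $\rho_s\le\min(\rho_0,A/s)$ gives $\int_0^T\rho^{3/2}\le3A\sqrt{\rho_0}$, so $\int_0^Tv\le\sqrt{6\rho_0A}$. Minkowski's inequality now bounds $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:diff}
Put $k_t=2\kappa_t+2\beta'\rho_tM_t+\beta\|h_t\|$. For almost every $t$ with $M_t<\delta$,
\begin{align}
\tfrac{d}{dt}|\Delta_i|&\le(\kappa+\beta'\rho M)|\Delta_i|+\alpha\|h\|,\label{eq:dD}\\
\dot y&\le k_t\,y-2\ip{h}{h-e},\label{eq:dy}\\
\tfrac12\tfrac{d}{dt}\|h\|^2&\le\|h\|\big(\|\dot e\|+\beta\sqrt y\,\bar v\big)+\tfrac14\beta^2\rho^2y.\label{eq:dh}
\end{align}
\end{lemma}

\begin{proof}
Since $(J_i-\bar J_i)^*r=\nabla V(\theta_i)-\nabla V(\bar\theta_i)$, equations \eqref{eq:basic} and \eqref{eq:kappa} give
\[
\ip{\Delta_i}{\dot\Delta_i}\le(\kappa+\beta'\rho M)|\Delta_i|^2-\ip{h}{J_i\Delta_i}.
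\]
This implies \eqref{eq:dD}. Next, $h-e=\avg(\varphi(\theta_i)-\varphi(\bar\theta_i))$, so Taylor's formula at $\theta_i$ gives $\|\avg J_i\Delta_i-(h-e)\|\le\beta y/2$. Averaging the last display proves \eqref{eq:dy}. Finally,
\[
\dot h=\dot e+\avg(J_i-\bar J_i)\dot{\bar\theta}_i+\avg J_i\dot\Delta_i.
\]
The middle term has norm at most $\beta\sqrt y\,\bar v$. For the last term,
\[
\ip{h}{J_i\dot\Delta_i}=-|J_i^*h|^2-\ip{J_i^*h}{(J_i-\bar J_i)^*r}\le\tfrac14\beta^2\rho^2|\Delta_i|^2.
\]
This proves \eqref{eq:dh}.
\end{proof}

Define
\[
N_t=t\int_0^tW_{t,s}\|h_s\|^2ds.
\]
Let $\tau$ be the first time in $[0,T]$ at which $N_t=\gamma^{-2}$, with $\tau=T$ if there is none.

\begin{lemma}\label{lem:boot}
For $0\le s\le t\le\tau$ with $t>0$, we have $M_t\le2\alpha/\gamma<\delta$ and
\begin{gather}
W_{t,s}\le\exp\Big(\int_s^tk_u\,du\Big)\le3W_{t,s},\label{eq:factor}\\
y_t+\int_0^tW_{t,s}\|h_s\|^2ds\le3G\epsilon^2t,\label{eq:energy}\\
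\|h_t\|\le\min_{s\in[t/2,t]}\|h_s\|+\int_{t/2}^t\|\dot e\|+\beta\Big(2A+\frac{\epsilon t}2\Big)\sqrt{\frac{y_t^*}{t}}.\label{eq:window}
\end{gather}
\end{lemma}

\begin{proof}
Consider the maximal initial subinterval of $[0,\tau]$ on which $M_t<\delta$ and $\beta'\int_0^t\rho M<\log2$. There, \eqref{eq:dD} and Cauchy--Schwarz give
\[
M_t\le2\alpha\int_0^tW_{t,s}^{1/2}\|h_s\|\,ds\le2\alpha\sqrt{N_t}\le2\alpha/\gamma<\delta.
\]
Since $N_s\le(s/t)N_t$ and $\rho_s\le A/s$, we also get
\[
\beta'\int_0^t\rho M\le\frac{2\alpha\beta'A}{\gamma}\int_0^t\frac{ds}{\sqrt{st}}\le\frac14.
\]
By continuity the subinterval is all of $[0,\tau]$. Moreover $\beta\int_0^t\|h\|\le\beta\sqrt{N_t}\le1/2$. Hence $\int_0^t(k_u-2\kappa_u)\,du\le1$, which proves \eqref{eq:factor}. Integrating \eqref{eq:dy} with $-2\ip{h}{h-e}\le-\|h\|^2+\epsilon^2$ proves \eqref{eq:energy}.

For \eqref{eq:window} we use the following form of Gr\"onwall's lemma: if $F,p,q\ge0$ and $\frac12(F^2)'\le pF+q$, then $F_t\le F_s+\int_s^tp+(2\int_s^tq)^{1/2}$. Apply it to \eqref{eq:dh} with $s\in[t/2,t]$. It remains to note that $\int_{t/2}^t\rho^2\le A^2/t$ and that, by \eqref{eq:basic},
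\[
\Big(\int_{t/2}^t\bar v\Big)^2\le\frac t2\Big(\frac12\rho_{t/2}^2+\rho_{t/2}\,\epsilon\Big)
\le\frac{A^2+A\epsilon t}{t}\le\frac{(A+\epsilon t/2)^2}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_*=(2\gamma\epsilon\sqrt G)^{-1}\in(0,\infty]$. By \eqref{eq:energy}, $N_t\le3G\epsilon^2t^2$ on $[0,\tau]$, so
\begin{equation}\label{eq:tau}
\tau\ge\min(T,t_*).
\end{equation}
Let $t\le\min(T,t_*)$. Then \eqref{eq:energy} gives $\min_{[t/2,t]}\|h\|^2\le6G\epsilon^2$ and $y^*_t/t\le3G\epsilon^2$. Also $\beta\epsilon t/2\le1/8$. So \eqref{eq:window} yields
\[
\|h_t\|\le\big(\sqrt6+1+\tfrac{\sqrt3}8+2\sqrt3\,\beta A\big)\sqrt G\,\epsilon\le4(1+\beta A)\sqrt G\,\epsilon.
\]
Both losses are nonincreasing, so for all $t\ge s\ge0$,
\begin{equation}\label{eq:mono}
\|h_t\|\le\|f_s^{(m)}-f_*\|+\rho_s\le\|h_s\|+2\rho_s.
\end{equation}
If $t_*<T$, use this with $s=t_*$, where $2\rho_{t_*}\le2A/t_*=4\gamma A\sqrt G\,\epsilon$. In all cases,
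\begin{equation}\label{eq:pathwise}
\sup_{t\le T}\|h_t\|\le4(1+2\gamma A)\sqrt G\,\epsilon.
\end{equation}
Lemma~\ref{lem:sampling} now gives \eqref{eq:main}. The extension to $t\ge T$ is \eqref{eq:mono} with $s=T$. The case $T=\infty$ follows by monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt} (Long-Time Fluctuations)}\label{app:clt}

In both parts of the theorem $A_\infty,G_\infty<\infty$, and we use Appendix~\ref{app:main} with horizon $\infty$. By Lemma~\ref{lem:sampling},
\begin{equation}\label{eq:tails}
m\,\E\Big(\int_t^\infty\|\dot e\|\Big)^2\le\frac{4\alpha^2A^2}{t},\qquad
\E\,\ell_t\le\frac{2\tilde A_t}{\sqrt t},\qquad\text{where }\ \ell_t=\int_t^\infty\bar v.
\end{equation}
So $\bar\theta_i(\infty)$ and $e_\infty$ exist almost surely, and $\avg|\bar\theta_i(t)-\bar\theta_i(\infty)|^2\le\ell_t^2$.

For fixed $t$, the variable $\sqrt m(\|e_0\|+\int_0^t\|\dot e\|)$ has fourth moments bounded in $m$, since $e_0$ and $\dot e_s$ are centered averages of bounded independent vectors. Together with \eqref{eq:tails}, this makes $m\epsilon^2$ uniformly integrable. By \eqref{eq:pathwise}, so is $m\sup_t\|h_t\|^2$. It therefore suffices to prove the limits below in probability.

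\subsection{The CLT on Bounded Time Intervals}

\begin{lemma}\label{lem:finite}
For each finite $T$, $\sqrt m\,(h,e)$ converges in law to $(g,\bar g)$ in $C([0,T];H)^2$.
\end{lemma}

\begin{proof}
We follow the linearization of \cite{BH,CRBV}. The CLT in the Hilbert space $W^{1,2}([0,T];H)$ gives $\sqrt m\,e\Rightarrow\bar g$. When $\epsilon$ is small, Appendix~\ref{app:main} gives $\|h_t\|+M_t=O(\epsilon)$ on $[0,T]$. Since $D^2\varphi$ is uniformly continuous on bounded sets,
\[
\dot\Delta_i=-\nabla^2V_t(\bar\theta_i)\Delta_i-\bar J_i^*h+o(\epsilon),\qquad
h=e+\avg\bar J_i\Delta_i+o(\epsilon),
\]
uniformly in $i$ and $t\le T$. Duhamel's formula gives $h_t+\int_0^t\Gamma^{(m)}_{t,s}h_s\,ds=e_t+o(\epsilon)$, where $\Gamma^{(m)}$ is the empirical version of the integral defining $\Gamma$. Apply the law of large numbers in the separable Banach space of continuous Hilbert--Schmidt-valued functions on $\{0\le s\le t\le T\}$. It gives $\Gamma^{(m)}\to\Gamma$ uniformly. The operator on the left of \eqref{eq:volterra} has a bounded inverse on $C([0,T];H)$, and the claim follows.
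\end{proof}

\subsection{Times That Grow with the Width}

Set $J_i^\infty=D\varphi(\bar\theta_i(\infty))$ and $\pi=Pe_\infty$. Since $PKP=0$, we have $PD\varphi=0$ $\mu_\infty$-almost everywhere, and so $PJ_i^\infty=0$. For a shallow network $\varphi(\theta)=D\varphi(\theta)(c,0)$. In that case $P\varphi=0$ $\mu_\infty$-almost everywhere, and $\pi=0$.

\begin{lemma}\label{lem:key}
Let $S_m\le T_m$ be deterministic, with $S_m\to\infty$ and $S_m=o(\sqrt m)$. Suppose that either
\begin{itemize}
\item[(a)] the model is a shallow network and $T_m=O(\sqrt m)$, or
\item[(b)] $t\rho_t\to0$ and $T_m=S_m$.
\end{itemize}
Then $\sqrt m\sup_{S_m\le t\le T_m}\|h_t-\pi\|\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\sqrt m\,\epsilon$ is tight, we may work on the event $\sqrt m\,\epsilon\le B$ for a fixed $B$. Constants $C$ may depend on $B$, but not on $m$, $t$ or the parameter $\eta$ below. By \eqref{eq:tau}, $\tau\ge\sqrt m/C>S_m$ for large $m$. On $[0,\tau\wedge T_m]$, Lemma~\ref{lem:boot} and \eqref{eq:pathwise} give
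\begin{equation}\label{eq:apriori}
y_t\le Ct/m,\qquad\|h_t\|\le C/\sqrt m,\qquad k_t+\rho_t\le C/(1+t).
\end{equation}
Taylor's formula and $PJ_i^\infty=0$ also give
\begin{equation}\label{eq:Ppart}
\sqrt m\,\|P(h_t-e_t)\|\le C\sqrt m\,(\ell_t\sqrt{y_t}+y_t)\le C\big(\sqrt t\,\ell_t+t/\sqrt m\big).
\end{equation}

\emph{Step 1: a shifted energy.} Fix $\eta\in(0,1)$ and put
\[
u_i=(J_i^\infty)^*(K+\eta)^{-1}e_\infty,\qquad\tilde y=y+2\avg\ip{\Delta_i}{u_i}.
\]
Then $|u_i|\le C/(\eta\sqrt m)$, $\tilde y_0=0$, and $|\tilde y_t-y_t|\le C\sqrt t/(\eta m)$. Because $\pi\perp e_\infty-\pi$,
\[
-\ip{h}{h-e}=-\|h-\pi\|^2+\ip{h-\pi}{e-e_\infty}+\ip{h}{e_\infty-\pi}-\ip{\pi}{h-e}.
\]
Combining this with \eqref{eq:basic}, \eqref{eq:dy} and \eqref{eq:apriori}, we get $\dot{\tilde y}\le k_t\tilde y-2\|h-\pi\|^2+R_t/m$, where
\[
R_t=2m\Big(|\ip{h-\pi}{e-e_\infty}|+|\ip{h}{e_\infty-\pi-\avg J_iu_i}|+|\ip{\pi}{h-e}|\Big)+\frac{C}{\eta\sqrt{1+t}}.
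\]
Integrating with \eqref{eq:factor} gives
\begin{equation}\label{eq:shifted}
y^*_t+\int_0^tW_{t,s}\|h_s-\pi\|^2ds\le\frac Cm\Big(\int_0^tW_{t,s}R_s\,ds+\frac{\sqrt t}{\eta}\Big).
\end{equation}
Here $y_t$ could be replaced by $y_t^*$ because the right side increases with $t$.

\emph{Step 2: the source term is small.} We have $R_t\le C/\eta$ throughout. The operators $Q_\eta=\eta(K+\eta)^{-1}-P$ are contractions and tend strongly to zero as $\eta\to0$. They satisfy $e_\infty-\pi-K(K+\eta)^{-1}e_\infty=Q_\eta e_\infty$, and
\begin{equation}\label{eq:Q}
\sup_m\ m\,\E\|Q_\eta e_\infty\|^2\le\int\|Q_\eta\varphi\|^2d\mu_\infty\longrightarrow0\qquad(\eta\to0).
\end{equation}
Furthermore,
\[
\|\avg J_i(J_i^\infty)^*-K\|\le C(\sqrt{y_t}+\ell_t)+\|\avg J_i^\infty(J_i^\infty)^*-K\|,
\]
and the last term tends to zero by the law of large numbers. Let $U=\sqrt{S_m}$. By \eqref{eq:tails}, \eqref{eq:apriori} and \eqref{eq:Ppart}, for $U\le t\le\tau\wedge T_m$,
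\[
R_t\le C\sqrt m\,\|Q_\eta e_\infty\|+o_P(1)+C\,\mathbf 1_{\text{case (b)}}\sqrt t\,\ell_t.
\]
The term $o_P(1)$ does not depend on $t$, and tends to zero in probability for each fixed $\eta$. In case (b), at the deterministic time $t=T_m$,
\[
\E\,\frac1t\int_U^tW_{t,s}\sqrt s\,\ell_s\,ds\le2G\tilde A_U\to0.
\]
The times before $U$ have negligible weight. Indeed, $I(t)=\int_0^tW_{s,0}^{-1}ds$ satisfies $I/I'=\int_0^tW_{t,s}ds\le Gt$. Hence, uniformly in $t\ge S_m$,
\[
\frac1t\int_0^UW_{t,s}\,ds\le G\,\frac{I(U)}{I(t)}\le G\,(U/t)^{1/G}\to0.
\]
Let $m\to\infty$ and then $\eta\to0$ in \eqref{eq:shifted}, using \eqref{eq:Q}. We obtain
\begin{equation}\label{eq:small}
\sup_{S_m\le t\le\tau\wedge T_m}\frac mt\Big(y_t^*+\int_0^tW_{t,s}\|h_s-\pi\|^2ds\Big)\to0\quad\text{in probability.}
\end{equation}

\emph{Step 3: removing the stopping time and the average.} In case (b), $\tau>T_m$ already. In case (a), $\pi=0$, so on the event $\tau\le T_m$ the bound \eqref{eq:small} gives $\gamma^{-2}=N_\tau\le o_P(1)\,T_m^2/m$. The probability of that event therefore tends to zero.

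Now \eqref{eq:window}, \eqref{eq:tails} and \eqref{eq:small} give $\|h_t\|\le\|\pi\|+o_P(m^{-1/2})$, uniformly on $[S_m,T_m]$. This settles case (a). In case (b), \eqref{eq:Ppart} and \eqref{eq:tails} give $Ph_{T_m}=\pi+o_P(m^{-1/2})$. Pythagoras' theorem then gives $(I-P)h_{T_m}=o_P(m^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
For part 1, let $t_j\to\infty$. By Lemma~\ref{lem:finite} and uniform integrability, there are increasing $m_j\ge t_j^4$ such that, at width $m_j$,
\[
\big|m_j\E\|h_{t_j}-Pe_{t_j}\|^2-\E\|g_{t_j}-P\bar g_{t_j}\|^2\big|\le1/j.
\]
The first term tends to zero by Lemma~\ref{lem:key}(b), applied along this subsequence, and \eqref{eq:tails}. So $\E\|g_t-P\bar g_t\|^2\to0$. Since $\E\|P\bar g_t\|^2=\int\|P(\varphi-f_t)\|^2d\mu_t$ and $\int\varphi\,d\mu_\infty=f_*$, \eqref{eq:MC} follows.

For part 2, let $S_m\to\infty$. Decreasing $S_m$ if needed, assume $S_m=o(\sqrt m)$. Lemma~\ref{lem:key}(a) with $T_m=L\sqrt m$, followed by \eqref{eq:mono}, gives
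\[
\sqrt m\sup_{t\ge S_m}\|h_t\|\le o_P(1)+2A/L.
\]
As $L$ is arbitrary, \eqref{eq:joint} follows. By Lemma~\ref{lem:finite} and Skorokhod's theorem, we can couple the processes so that $g^{(m)}\to g$ locally uniformly, almost surely. Fatou's lemma and \eqref{eq:joint} give $\E\sup_{t\ge T}\|g_t\|^2\to0$ as $T\to\infty$. Splitting the supremum at a large $T$ proves the last claim.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and \ref{thm:blow} (Lower Bounds)}\label{app:lower}

This appendix does not use the notation of Appendix A. With $n$ data points we identify $H$ isometrically with $\R^n$. Each neuron has a coordinate $\xi$ that serves as a label: $\varphi$ is locally constant in $\xi$ near its initial values, so $\xi$ never moves.

\subsection{A Family of Shallow Networks}\label{app:family}

Fix $q\ge0$ and $\vartheta>0$. Let $X(u)$ solve
\[
X'=-\sqrt{2\vartheta}\,X^{(1+q)/2},\qquad X(0)=1,\qquad\text{so that}\quad X''=(1+q)\vartheta X^q.
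\]
If $q<1$, we take $X=|1-u/u_*|^{2/(1-q)}$ for the appropriate $u_*>0$, which extends the solution past its zero. If $q\ge1$, then $X>0$ on $[0,\infty)$, and we extend it smoothly to the left of a neighborhood of $0$. Let $\psi(u,v)=(X(u)-v^2/2,\ \psi_2(u,v))$, with one of two choices of $\psi_2$.
\begin{itemize}
\item[(I)] $\psi_2=\zeta(u)=Z(X(u))$. Here $\omega(s)=\eta(1-\cos s)$ for a small absolute constant $\eta>0$, and $Z\ge0$ is given by
\[
Z(x)^2=2\int_0^xs\,\omega(\log s)\,ds=\eta x^2\big(1-\tfrac45\cos\log x-\tfrac25\sin\log x\big).
\]
The bracket is bounded away from zero. So $Z\asymp\sqrt\eta\,x$ and $|Z'|+x|Z''|\le C\sqrt\eta$. Consequently $\zeta'$ is locally Lipschitz, with $|\zeta''|\le C\sqrt\eta\,X''$.
\item[(II)] $q=0$ and $\psi_2=b(1-u/u_*)v$, with $b\in(0,1)$. In this case set $\omega=0$.
\end{itemize}
Let $u_1$ be the first positive point with $X(u_1)=1/2$. Let $\chi\ge0$ be smooth and compactly supported in $(-\infty,u_1)$, with $\chi(0)>0$. Define
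\[
\hat\varphi(u,v,\xi)=\begin{cases}(\psi(u,v),\ \chi(u)v,\ 1),&|\xi|\le1/3,\\ (0,0,-1,0),&|\xi-1|\le1/3,\end{cases}
\qquad f_*=(0,0,0,\tfrac12),
\]
and interpolate smoothly in $\xi$. Initially $u=v=0$, and $(c,\xi)$ equals $(1,0)$, $(1,1)$ or $(-1,1)$ with probabilities $\frac12,\frac14,\frac14$.

All neurons with $\xi=0$ share one trajectory $(c,u,v)$. Let $p$ be their proportion, and let $w=\frac1m\sum_{i:\xi_i=1}c_i$. The residual is $(pc\psi,\ r_3,\ pc-\frac12)$ with $r_3=pc\chi v-w$. The gradient flow is exactly
\begin{equation}\label{eq:reduced}
\begin{aligned}
(\dot u,\dot v)&=-pc^2\,\nabla\tfrac12|\psi|^2-c\,r_3\nabla(\chi v),\\
\dot c&=\tfrac12-pc(1+|\psi|^2)-\chi v\,r_3,\qquad \dot w=(1-p)r_3.
\end{aligned}
\end{equation}
The set $v=w=0$ is invariant for every $p$.

\paragraph{The mean-field flow.} This is the case $p=1/2$, $v=w=0$. With $x=X(u)$, we have $c\in[1/3,1]$ and
\begin{equation}\label{eq:mfx}
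\dot x=-\vartheta c^2\,(1+\omega(\log x))\,x^{2+q}.
\end{equation}
Thus $x\asymp(1+t)^{-1/(1+q)}$. The equation for $c$ then gives $1-c=O(x^2)$, so $\rho_t\asymp x$. Assumption~\ref{ass:reg} holds for small $\delta$, because $X,X',X''$ are bounded near the trajectory.

Suppose $q=0$, and denote the mean-field values by $\bar\theta,\bar c,\bar x$. The potential $V_t$ vanishes near the neurons with $\xi=1$. Near the others, its Hessian has the following nonzero entries. The $vv$ entry is $-c\bar c\bar x/2$. The $uu$ entry is nonnegative: in case (I) it equals $\frac12c\bar c\,(\bar xX''+Z(\bar x)\zeta'')$, and $\eta$ is small. The $cu$ and $cv$ entries are $O(\bar x(\sqrt{\bar x}+|\theta-\bar\theta|))$. Hence \eqref{eq:kappa} holds, for suitable $\beta$ and $\beta'$, with
\begin{equation}\label{eq:kex}
\kappa_t=\tfrac12\bar c^2\bar x+O((1+t)^{-3/2}).
\end{equation}
In case (II), the function \eqref{eq:kappa0} has this same form.

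\paragraph{Symmetry breaking.} Fix a time $t_1$ at which the mean-field trajectory has $x<1/2$. Let $(\hat v,\hat w)$ be the derivative of $(v,w)$ with respect to $w(0)$, at $(p,w(0))=(1/2,0)$. It starts at $(0,1)$ and solves a linear system with off-diagonal coefficients $c\chi$ and $c\chi/4$. These are nonnegative, and positive at $t=0$. Therefore $\hat v(t)>0$ for all $t>0$.

The system \eqref{eq:reduced} is smooth near the mean-field trajectory on $[0,t_1]$, and $v\equiv0$ when $w(0)=0$. So $v(t_1)=w(0)(\hat v(t_1)+o(1))$ as $(p,w(0))\to(1/2,0)$. Since $\sqrt m\,w(0)\Rightarrow\mathcal N(0,1/2)$, the following holds with probability at least $1/2$ for all large $m$:
\begin{equation}\label{eq:seed}
v(t_1)^2\gtrsim1/m,\quad\text{and $p$ and $(c,u,v)(t_1)$ are within $o(1)$ of their mean-field values.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}, Cases 1 and 2}

Use choice (I), and put
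\[
\sigma=-\log x,\qquad\Psi(\sigma)=\int_0^\sigma\frac{e^{qs}}{\vartheta(1+\omega(s))}\,ds.
\]
For case 1 take $q=(1-a)/a$ and $\vartheta=1$, so that $\rho_t\asymp t^{-a}$. For case 2 take $q=0$, and choose $\vartheta$ so that the periodic function $\Psi'$ has mean $2k$. Then $\Psi(\sigma)=2k\sigma+O(1)$. Along the mean-field flow, \eqref{eq:mfx} gives $\frac d{dt}\Psi(\sigma)=c^2x$, and $\sigma=\log(1+t)+O(1)$. With \eqref{eq:kex}, this proves \eqref{eq:k}.

Now consider the finite network on the event \eqref{eq:seed}, for $t\ge t_1$. As long as $0<x\le1/2$, the function $\chi$ vanishes, $|\psi|$ is nonincreasing, and $c$ stays between two positive constants. Put $y=v^2/2$ and rescale time by the factor $pc^2$. Then
\begin{equation}\label{eq:planar}
x'=-2\vartheta x^{1+q}\big(x-y+x\,\omega(\log x)\big),\qquad y'=2y(x-y).
\end{equation}

\emph{The network leaves the ridge.} While $R=y/x<1/2$, the variable $\sigma$ increases, and it tends to infinity if this persists. During this phase,
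\[
\frac{d}{d\sigma}\log\frac{R}{1-R}
=\frac1{1-R}+\frac{e^{q\sigma}}{\vartheta(1-R+\omega(\sigma))}\ge1+\Psi'(\sigma).
\]
Initially $R\gtrsim1/m$. So $R$ reaches $1/2$ at a value $\sigma_*$ with
\begin{equation}\label{eq:sigma}
\sigma_*+\Psi(\sigma_*)\le\log m+C.
\end{equation}

\emph{It is then trapped.} At that moment $x=e^{-\sigma_*}$ and $y=x/2$. Choose an integer $j$ with $x_-=e^{-2\pi j}\in(e^{-2\pi}y,\,y]$. Since $\omega\ge0$ and $\omega(\log x_-)=0$, the smooth vector field \eqref{eq:planar} points weakly inward on all four sides of the square $[x_-,1/2]^2$. The trajectory therefore never leaves this square. At all later times,
\[
\|f_t^{(m)}-f_*\|\ge pc\,Z(x)\gtrsim e^{-\sigma_*}.
\]
By monotonicity of the loss, the same lower bound holds at earlier times. Finally, \eqref{eq:sigma} gives $e^{-\sigma_*}\gtrsim(\log m)^{-1/q}$ in case 1, and $e^{-\sigma_*}\gtrsim m^{-1/(2k+1)}$ in case 2. \qed

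\subsection{Proof of Theorem~\ref{thm:blow}}

Use choice (II), with $\vartheta=1/(2k)$ and with $b$ defined by $2k(1-b^2)-1=s$. The network is smooth, and its mean-field flow converges. By \eqref{eq:mfx} and $c\to1$, we have $x\sim2k/t$. So $t\kappa_t\to k$ by \eqref{eq:kex}. For $t\ge t_1$, the linearized equation is
\[
\frac{d\hat v}{dt}=\tfrac12c^2(1-b^2)\,x\,\hat v.
\]
Comparing with \eqref{eq:mfx}, we see that $\hat v$ is a positive multiple of $x^{-k(1-b^2)}$. The second coordinate of $f_t^{(m)}$ is $pcb(1-u/u_*)v$. By the delta method, the second coordinate of $g_t$ is $\frac12cb\sqrt x\,\hat v$ times an $\mathcal N(0,1/2)$ variable. Hence $\E\|g_t\|^2\gtrsim x^{1-2k(1-b^2)}\asymp t^s$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}, Case 3}

Let $\varsigma(\xi)$ be smooth and equal to $\pm1$ near $\xi=\pm1$. Put
\[
w=(w_1,w_2)=\big(\tfrac12(u^2-v^2),\ uv\big),\qquad\ell=\log(1/|w|),\qquad\Phi=w_2/\sqrt\ell.
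\]
Take $f_*=0$ and $\varphi(u,v,\xi)=(w_1,\ \Phi-\varsigma(\xi))$ for $|w|\le1/2$, extended smoothly elsewhere. The second derivatives of $\Phi$ in $(u,v)$ are $O(\ell^{-1/2})$, so $\varphi$ is $C^2$. Initially $(u,v)=(\sqrt2/e,0)$, and $\xi$ is a uniform sign. In the mean-field flow $v=0$, $V_t=\rho_tw_1$ and $\rho_t=1/(2t+e^2)$. We may take $\kappa_t=\rho_t$, so \eqref{eq:k} holds with $k=1/2$.

In the finite network all neurons share $(u,v)$. Let $\varepsilon$ be the average of the signs. With probability at least $1/2$, $|\varepsilon|\asymp m^{-1/2}$, and by symmetry we take $\varepsilon>0$. The map $(u,v)\mapsto w$ is conformal. In the time $ds=2|w|\,dt$, the flow is
\[
w_1'=-w_1+(\varepsilon-\Phi)\frac{w_1w_2}{2|w|^2\ell^{3/2}},\qquad
w_2'=(\varepsilon-\Phi)\Big(\frac1{\sqrt\ell}+\frac{w_2^2}{2|w|^2\ell^{3/2}}\Big).
\]
The conditions $w_1>0$ and $0\le\Phi\le\varepsilon$ are preserved, since $w_2'>0$ where $\Phi=0$ and $\Phi'<0$ where $\Phi=\varepsilon$. So $w_2$ is nondecreasing.

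Put $L=\log(1/\varepsilon)$ and $\lambda=\varepsilon\sqrt L/10$, which exceeds $\varepsilon$ for large $m$. While $\lambda\le|w|\le1/e$, we have
\[
-w_1\le w_1'\le-w_1/2,\qquad w_2\le\varepsilon\sqrt L.
\]
In particular $|w|$ cannot leave this range through $1/e$.

Suppose that $|w|$ first equals $\lambda$ at time $s_0$. Then $e^{-2-s_0}\le\lambda$, so $s_0\ge L/2$. On $[L/4,L/2]$ we have $w_2\le\lambda$ and $w_1\le e^{-L/8}$, hence $L/9\le\ell\le L$. On that interval, therefore, $\Phi\le0.3\,\varepsilon$ and $w_2'\ge0.7\,\varepsilon/\sqrt L$. This gives $w_2(s_0)\ge0.175\,\varepsilon\sqrt L>\lambda$, a contradiction.

Thus $|w|>\lambda$ forever, and $\dot w_1\le-\lambda w_1$ in the original time. At $t=2/\lambda$ we get $w_1(2t)\le w_1(t)/4$, whereas $\rho_{2t}\ge\rho_t/2$. It follows that
\[
\max\big(|w_1(t)-\rho_t|,\ |w_1(2t)-\rho_{2t}|\big)\ge\rho_t/5\gtrsim\lambda\asymp\sqrt{(\log m)/m}.
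\]
Since $w_1-\rho$ is the first coordinate of $f^{(m)}-f$, this proves case 3. \qed

\subsection{Proof of Theorem~\ref{thm:lower}, Case 4}

We take a direct sum of blocks, each with a longer ridge than the last.

\paragraph{One block.} Let $Q:\R\to[0,1]$ be smooth and even, equal to $1$ for $|v|\le1/4$ and to $0$ for $|v|\ge1/2$. Let $B$ be smooth and convex, with $B=0$ on $(-\infty,2]$, $B'>0$ on $(2,\infty)$, and $B(3)=3$. With $\varsigma$ as above and $\eta>0$ small, set
\[
\psi^\eta(u,v,\xi)=(F(u,v),\ v-\varsigma(\xi)),\qquad F=2+\cos v-Q(v)(\eta u+B(u))
\]
on $[-4,4]^3$, with a fixed smooth cutoff supported in $(-5,5)^3$. Start the neurons at $u=v=0$, with signs $\xi$ of average $\varepsilon$. They share $(u,v)$, which follows the gradient flow of $\frac12F^2+\frac12(v-\varepsilon)^2$. Call the time of this flow $s$.

If $\varepsilon=0$, then $v=0$, $F>0$ and $u<3$ forever. We have $u'\ge\eta$ until $u=5/2$, and $F'\le-B'(5/2)^2F$ afterwards. Hence
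\begin{equation}\label{eq:block}
F\le Ce^{-\eta s/C}.
\end{equation}

Now let $\varepsilon\ge1/m$ and $\eta\log(1+m)\le1/2$. While $0\le u\le2$ and $0\le v\le1/2$, we have $0\le u'\le3\eta$ and, for small $\eta$,
\[
v'=F\,(\sin v+\eta u\,Q'(v))-v+\varepsilon\ge v+\varepsilon.
\]
So $v$ reaches $1/2$ by time $\log(1+m)$, before $u$ reaches $2$. From then on $v'=(2+\cos v)\sin v-v+\varepsilon$. Thus $v$ stays in $[1/2,\pi]$, and $F\ge1$ forever. The case $\varepsilon\le-1/m$ is symmetric.

\paragraph{The direct sum.} Let $q=(1-a)/a$. For $j\ge j_0$, with $j_0$ large, put
\[
l_j=j^{-2},\qquad b_j=2^{-\sqrt j},\qquad\eta_j=l_j^2b_j^{-2}2^{-qj}.
\]
Since $\sum l_j<\infty$, we can choose disjoint cubes of side $10l_j$, with centers $\theta^j$, in a bounded subset of $\R^3$. Let $H=\bigoplus_j\R^2$ and $f_*=0$. Let the $j$th component of $\varphi$ be $b_j\psi^{\eta_j}((\theta-\theta^j)/l_j)$. Then $\varphi\in C_c^\infty$, because $\sum_jb_jl_j^{-n}<\infty$ for every $n$. Give block $j$ mass $2^{-j}$, split equally between the two signs, and put the remaining mass outside the support of $\varphi$.

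The blocks evolve independently. In the mean-field flow, block $j$ runs with time $s=2^{-j}b_j^2l_j^{-2}t$, so $\eta_js=2^{-j/a}t$. By \eqref{eq:block},
\[
\rho_t\le C\sum_j2^{-j}\exp(-2^{-j/a}t/C)=O(t^{-a}).
\]
Given $m$, take the least $j$ with $\eta_j\log(1+m)\le1/2$. Then $2^j=(\log m)^{1/q+o(1)}$. With probability tending to one, this block receives at least $2^{-j-1}m$ neurons and their signs do not sum to zero. In that case $|\varepsilon|\ge1/m$, so the block is trapped. For all $t$,
\[
\|f_t^{(m)}-f_*\|\ge2^{-j-1}b_j=(\log m)^{-a/(1-a)-o(1)}.
\]
This proves case 4. \qed

\end{document}
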